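\documentclass{llncs}
\usepackage{amsmath,amssymb,framed,hyperref}
\newcommand{\veps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ld}{ln\,det}
\newtheorem{fact}{Fact}
\allowdisplaybreaks

\begin{document}
\title{Tight FPT Approximation for Itakura--Saito and LogDet $k$-Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the LogDet $k$-clustering problem we are given positive definite $d\times d$ matrices $X_1,\dots,X_n$, and we look for centers $Q_1,\dots,Q_k$ that minimise $\sum_j\min_i D(X_j,Q_i)$, where $D(X,Q)=\tr(Q^{-1}X)-\ld(Q^{-1}X)-d$. The problem contains Itakura--Saito vector quantization and the clustering of multivariate Gaussians by relative entropy. The known approximation algorithms need inputs of bounded dynamic range. Without this assumption, to our knowledge, no ratio independent of the input was known, even for $k=2$. We show that the right ratio is $k$:
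\begin{enumerate}
\item There is a $(1+\veps)k$-approximation for arbitrary inputs that runs in FPT time with parameters $k$ and $\veps$.
\item Under the Small Set Expansion Hypothesis, ratio $k-\veps$ is $\mathsf{NP}$-hard for every fixed $k\ge2$, even for diagonal matrices.
\item Without that hypothesis, ratio $k/2-1+1/(2k)-\veps$ is $\mathsf{NP}$-hard for every fixed $k\ge4$.
\end{enumerate}
The algorithm starts from the sampling method of Goyal, Jaiswal and Kumar for constrained metric clustering. We combine it with a convex relaxation and a new inequality for random thresholds.
\end{abstract}

\section{Introduction}

Clustering power spectra, covariance matrices and Gaussian distributions are three forms of one problem, which we now define. For positive definite $d\times d$ matrices, the \emph{LogDet divergence} is
\[
D(X,Q)=\tr(Q^{-1}X)-\ld(Q^{-1}X)-d .
\]

\begin{definition}[LogDet $k$-clustering problem]
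Given rational positive definite matrices $X_1,\dots,X_n$ and an integer $2\le k\le n$, find a partition $\C=\{C_1,\dots,C_k\}$ of $[n]$ that minimises
\[
\Psi(\C)=\sum_{i=1}^k\ \min_{Q\succ0}\sum_{j\in C_i}D(X_j,Q).
\]
We write $\OPT$ for the minimum and $|I|$ for the input length.
\end{definition}

As for every Bregman divergence, the best center of a cluster is its arithmetic mean~\cite{BMDG}. Two special cases are widely used.

\emph{Itakura--Saito clustering.} For diagonal matrices, $D$ is the Itakura--Saito divergence $\sum_l(x_l/q_l-\ln(x_l/q_l)-1)$. Clustering under this divergence is the classical codebook design problem of speech coding~\cite{LBG}.

\emph{Clustering of Gaussians.} Represent $\mathcal N(m,\Sigma)$ by the matrix $\left(\begin{smallmatrix}\Sigma+mm^T&m\\ m^T&1\end{smallmatrix}\right)$. The relative entropy of two Gaussians is half the LogDet divergence of their matrices, and a mean of such matrices has the same form. This gives the problem of Davis and Dhillon~\cite{DD}, which also arises when a Gaussian mixture is reduced to $k$ components~\cite{GR}.

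The existing guarantees for these problems assume \emph{$\mu$-similarity}: on the domain of the input, the divergence must be within a factor $1/\mu$ of a squared Euclidean norm. For Itakura--Saito on $[a,b]^d$ one has $\mu=(a/b)^2$. Either the ratio or the exponent of the running time then grows polynomially with $1/\mu$, which can be exponential in $|I|$. This leaves the following question open: \emph{how well can these problems be approximated on arbitrary inputs when $k$ is small?}

\subsection{Our Results}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $0<\veps\le1$. There is an algorithm for LogDet $k$-clustering that, with probability at least $1/2$, outputs a clustering of cost at most $(1+\veps)k\cdot\OPT$. Its running time is $(k/\veps)^{O(k/\veps^{10})}\cdot|I|^{O(1)}$.
\end{theorem}

\begin{corollary}
Itakura--Saito $k$-clustering and $k$-clustering of Gaussians by relative entropy admit FPT $(1+\veps)k$-approximations, in any dimension and with no restriction on the input.
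\end{corollary}

Theorem~\ref{thm:hard} below shows that the factor $k$ is optimal under the Small Set Expansion Hypothesis (SSEH), and that linear growth in $k$ is necessary even without it. Table~\ref{tab} compares these bounds with earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Inputs}&\textbf{Ratio}&\textbf{Time or hardness}&\textbf{Source}\\\hline
$\mu$-similar&$1+\veps$&exponential in $\mathrm{poly}(k/\mu\veps)$&\cite{ABS,AB,LBK}\\
$\mu$-similar&$\mathrm{poly}(1/\mu)\log k$&polynomial&\cite{AB,NLK,JSB}\\\hline
arbitrary&$(1+\veps)k$&FPT in $k,\veps$&Theorem~\ref{thm:main}\\
arbitrary&$k-\veps$&$\mathsf{NP}$-hard under SSEH, fixed $k\ge2$&Theorem~\ref{thm:hard}\\
arbitrary&$\frac k2-1+\frac1{2k}-\veps$&$\mathsf{NP}$-hard, fixed $k\ge4$&Theorem~\ref{thm:hard}\\\hline
\end{tabular}
\vspace{1mm}
\caption{Results for Itakura--Saito and LogDet $k$-clustering.}\label{tab}
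\end{table}

\subsection{Related Work}

Ackermann, Bl\"omer and Sohler~\cite{ABS} gave the first approximation schemes for $\mu$-similar Bregman divergences. These include Itakura--Saito on a bounded range. Coresets~\cite{AB,LBK} and $k$-means++ type seeding~\cite{AB,NLK,JSB} have been analysed under assumptions of the same kind. Exact Bregman clustering is $\mathsf{NP}$-hard when $k$ is part of the input~\cite{ABSch}. Unrestricted inputs have been studied for a different divergence, the relative entropy of discrete distributions. There, Chaudhuri and McGregor~\cite{CM} obtained ratio $O(\log n)$ by passing to a metric that the divergence dominates, and Cicalese and Laber~\cite{CL} proved APX-hardness. We also pass to a dominated metric, namely that of Sra~\cite{Sra}.

Our starting point is the work of Goyal, Jaiswal and Kumar~\cite{GJK} on constrained metric $k$-median and $k$-means, which builds on~\cite{DX,BJK}. They compute a crude solution $F$ and perform one round of $D^2$-sampling with respect to it. This simulates uniform sampling from every cluster of an \emph{arbitrary} unknown partition, provided that points close to $F$ are replaced by their nearest center. The result is a short list of candidates, and a partition algorithm is run on each.

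Threshold rounding of Lov\'asz extensions is standard in submodular cost allocation~\cite{CE}, and a random point of the simplex is used for rounding in~\cite{GHYZ}. We have not seen Lemma~\ref{lem:theta} before. Our reduction from small set expansion follows the constructions of~\cite{RS,RST,BK}, and most closely that of Manurangsi~\cite{Man} for hypergraph bisection. We need $k$ parts and soundness at every density, so we give a full proof.

\subsection{Our Techniques}\label{sec:tech}

Let $S(X,Y)=\ld\frac{X+Y}2-\frac12\ld X-\frac12\ld Y$. Then $\sqrt S$ is a metric and $S\le D/2$. The two costs can be very far apart, so an optimal LogDet clustering need not be a good $k$-means clustering for $\sqrt S$. This does not affect the sampler of~\cite{GJK}, which works for any target partition.

However, the samples do not determine the centers, because one unsampled matrix can dominate the mean of its cluster in some direction. We therefore split each matrix into a bounded \emph{head}, whose average can be learnt from samples, and a \emph{tail}. The cost of the tails is submodular, and we leave it to the partition algorithm.

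Fix $\eta\in(0,1)$ with $1/\eta$ an integer, and put $\gamma=\eta^2$, $\tau=24/\eta$ and $r=\eta^{-10}$. For $B\succ0$ let $\|Y\|_B=\|B^{-1/2}YB^{-1/2}\|_F$ and
\[
H_B(X)=B^{1/2}\min\big(B^{-1/2}XB^{-1/2},\tau\big)B^{1/2},
\]
where the minimum is applied to each eigenvalue.

\begin{definition}[Sketch]
A sketch is a triple $\sigma=(B,A,N)$ with $B,A\succ0$ and $N>0$. It defines heads $H_j=H_B(X_j)$, tails $T_j=X_j-H_j\succeq0$ and a weight $W=(1+\gamma)N$. For $R\subseteq[n]$ and $z\in[0,1]^n$, put
\begin{align*}
Q_\sigma(R)&=A+\frac1W\sum_{j\in R}T_j,\qquad g(R)=\ld Q_\sigma(R)-\ld A,\\
E(z)&=\sum_jz_j\big(H_j+\gamma B-(1+\gamma)A\big),\\
\Gamma_\sigma(z)&=\sum_jz_j\big(D(H_j,A)+\gamma D(B,A)\big)+W\!\int_0^1\! g(\{j:z_j>\theta\})\,d\theta+\frac{\|E(z)\|_A^2}{\eta W}.
\end{align*}
\end{definition}

Here $B$ sets the truncation level, $A$ estimates the average head, and $N$ estimates the cluster size. Every point brings with it a copy of $B$ of weight $\gamma$, which keeps the average head well conditioned relative to $B$. For sketches $\sigma_1,\dots,\sigma_k$, consider the program
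\begin{equation}\tag{CP}
\min\ \sum_{i=1}^k\Gamma_{\sigma_i}(z_i)\quad\text{subject to}\quad z\ge0,\quad \sum_iz_{ij}=1\ \ \forall j,\quad\sum_jz_{ij}\le N_i\ \ \forall i .
\end{equation}
The algorithm is given below. In it, $\alpha\ge1$ is an absolute constant such that line (1) guarantees $\Phi\le\alpha\OPT$ (Fact~\ref{f:crude}).

\begin{framed}
\noindent{\tt LogDet-Clustering}$(X_1,\dots,X_n,k,\eta)$\\
\textbf{Constants}: $\beta=\eta^{10}/(\alpha k)$; \ $b=\lceil10k(r+1/\eta)/\beta\rceil$
\begin{enumerate}
\item[(1)] Choose $k$ input points $F$ by a constant-factor algorithm for $k$-means in the metric $\sqrt S$. Let $\Phi=\sum_jS(X_j,F)$, where $S(X,F)=\min_{Y\in F}S(X,Y)$. If $\Phi=0$, return the clustering induced by $F$.
\item[(2)] Draw $kb$ points independently, taking $X_j$ with probability $S(X_j,F)/\Phi$. Let $M$ consist of these points and $F$.
\item[(3)] List all sketches $(B,A,N)$ of the following form, where elements of $M$ may be repeated. The matrix $B$ is the mean of at most $1/\eta$ elements of $M$. The matrix $A$ equals $\frac1{1+\gamma}\big(\frac1r\sum_{s=1}^rH_B(Y_s)+\gamma B\big)$ with $Y_1,\dots,Y_r\in M$. The number $N\in[1,2n]$ is a power of $1+\eta$.
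\item[(4)] For every $k$-tuple of listed sketches with $\sum_iN_i\ge n$:
\begin{itemize}
\item Find a feasible $z$ for (CP) within additive error $\eta\Phi/\alpha$ of optimal.
\item Repeat $4/\eta$ times: draw $\theta$ uniformly from $\{\theta\in\mathbb R^k_{\ge0}:\sum_i\theta_i\le1\}$, and record the centers $Q_{\sigma_i}(\{j:z_{ij}>\theta_i\})$, $i\in[k]$.
\end{itemize}
\item[(5)] For each recorded center set, assign every point to its cheapest center. Return the best of these clusterings.
\end{enumerate}
\end{framed}

The analysis has a list part and a partition part. They are proved in Appendices~\ref{sec:list} and~\ref{sec:part}.

\begin{theorem}\label{thm:list}
With probability at least $4/5$, the list contains sketches $\sigma_1,\dots,\sigma_k$ for which (CP) is feasible and has value at most $(1+O(\eta))\OPT$.
\end{theorem}

\begin{theorem}\label{thm:part}
The program (CP) is convex. For any sketches and any feasible $z$, a center set drawn in line (4) has expected cost at most $(1+\eta)k\sum_i\Gamma_{\sigma_i}(z_i)$.
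\end{theorem}

\begin{proof}[of Theorem~\ref{thm:main}]
Take the tuple given by Theorem~\ref{thm:list}. By Markov's inequality, the probability that all $4/\eta$ draws exceed $1+\eta$ times the bound of Theorem~\ref{thm:part} is at most $(1+\eta)^{-4/\eta}\le1/16$. So with probability at least $1/2$ the output costs at most $(1+O(\eta))k\,\OPT$. Choose $\eta=\Theta(\veps)$.

Since $|M|=(k/\eta)^{O(1)}$, there are $(k/\eta)^{O(kr)}(\ln n)^k$ tuples, and $(\ln n)^k\le k!\,n$. The objective of (CP) is at most $2^{\mathrm{poly}(|I|/\eta)}$, and a nonzero $\Phi$ is at least $2^{-\mathrm{poly}(|I|)}$. Hence the ellipsoid method~\cite{GLS} solves each program in polynomial time.\qed
\end{proof}

We treat logarithms and eigendecompositions as exact operations. Every matrix that is inverted has eigenvalues between $2^{-\mathrm{poly}(|I|/\eta)}$ and $2^{\mathrm{poly}(|I|/\eta)}$, so polynomially many bits of precision suffice.

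\subsection{A Matching Lower Bound}

In a regular graph, the \emph{expansion} of a vertex set is the probability that a random neighbour of a random vertex of the set lies outside it. The SSEH~\cite{RS} states that for every $\eta>0$ there is a $\delta>0$ for which the following two cases are $\mathsf{NP}$-hard to distinguish, given a regular graph on a vertex set $V$: some set of $\delta|V|$ vertices has expansion at most $\eta$, or every such set has expansion at least $1-\eta$.

\begin{theorem}\label{thm:hard}
Fix $\veps>0$. It is $\mathsf{NP}$-hard to approximate Itakura--Saito $k$-clustering within a factor of
\begin{enumerate}
\item[(a)] $k-\veps$ for every fixed $k\ge2$, assuming SSEH;
\item[(b)] $k/2-1+1/(2k)-\veps$ for every fixed $k\ge4$.
\end{enumerate}
\end{theorem}

Since $k$ is fixed, these bounds apply to FPT algorithms as well. They carry over to LogDet clustering and to Gaussians, by taking mean zero and diagonal covariances. The proof is in Appendix~\ref{sec:hard}.

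\section{Conclusion and Open Problems}

Under SSEH and $\mathsf{NP}\not\subseteq\mathsf{BPP}$, the approximation threshold of Itakura--Saito and LogDet clustering is exactly $k$ for every fixed $k\ge2$. In particular, the bounded-range assumption of the known approximation schemes cannot be dropped. We do not know whether hardness $k-\veps$ holds without SSEH, or whether ratio $O(k)$ can be achieved in time polynomial in $k$. We have not optimised the dependence on $\veps$.

\begin{thebibliography}{99}
\bibitem{AB} M. Ackermann, J. Bl\"omer. Coresets and approximate clustering for Bregman divergences. SODA 2009.
\bibitem{ABSch} M. Ackermann, J. Bl\"omer, C. Scholz. Hardness and non-approximability of Bregman clustering problems. ECCC TR11-015, 2011.
\bibitem{ABS} M. Ackermann, J. Bl\"omer, C. Sohler. Clustering for metric and nonmetric distance measures. ACM Trans. Algorithms, 2010.
\bibitem{BMDG} A. Banerjee, S. Merugu, I. Dhillon, J. Ghosh. Clustering with Bregman divergences. JMLR, 2005.
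\bibitem{BK} N. Bansal, S. Khot. Optimal long code test with one free bit. FOCS 2009.
\bibitem{BJK} A. Bhattacharya, R. Jaiswal, A. Kumar. Faster algorithms for the constrained $k$-means problem. Theory Comput. Syst., 2018.
\bibitem{CM} K. Chaudhuri, A. McGregor. Finding metric structure in information theoretic clustering. COLT 2008.
\bibitem{CE} C. Chekuri, A. Ene. Submodular cost allocation problem and applications. ICALP 2011.
\bibitem{CL} F. Cicalese, E. Laber. Information theoretical clustering is hard to approximate. arXiv:1812.07075.
\bibitem{DD} J. Davis, I. Dhillon. Differential entropic clustering of multivariate Gaussians. NIPS 2006.
\bibitem{DX} H. Ding, J. Xu. A unified framework for clustering constrained data without locality property. SODA 2015.
\bibitem{DS} I. Dinur, S. Safra. On the hardness of approximating minimum vertex cover. Ann. Math., 2005.
\bibitem{GHYZ} D. Ge, S. He, Y. Ye, J. Zhang. Geometric rounding: a dependent randomized rounding scheme. J. Comb. Optim., 2011.
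\bibitem{GR} J. Goldberger, S. Roweis. Hierarchical clustering of a mixture model. NIPS 2004.
\bibitem{GJK} D. Goyal, R. Jaiswal, A. Kumar. FPT approximation for constrained metric $k$-median/means. arXiv:2007.11773.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, A. Schrijver. Geometric Algorithms and Combinatorial Optimization. Springer, 1988.
\bibitem{GT} A. Gupta, K. Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554.
\bibitem{GSS} V. Guruswami, S. Sachdeva, R. Saket. Inapproximability of minimum vertex cover on $k$-uniform $k$-partite hypergraphs. SIAM J. Discrete Math., 2015.
\bibitem{JSB} S. Jegelka, S. Sra, A. Banerjee. Approximation algorithms for Bregman co-clustering and tensor clustering. arXiv:0812.0389.
\bibitem{LBG} Y. Linde, A. Buzo, R. Gray. An algorithm for vector quantizer design. IEEE Trans. Commun., 1980.
\bibitem{Lov} L. Lov\'asz. Submodular functions and convexity. In Mathematical Programming: The State of the Art, 1983.
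\bibitem{LBK} M. Lucic, O. Bachem, A. Krause. Strong coresets for hard and soft Bregman clustering with applications to exponential family mixtures. AISTATS 2016.
\bibitem{Man} P. Manurangsi. Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the small set expansion hypothesis. Algorithms, 2018.
\bibitem{NLK} R. Nock, P. Luosto, J. Kivinen. Mixed Bregman clustering with approximation guarantees. ECML PKDD 2008.
\bibitem{OD} R. O'Donnell. Analysis of Boolean Functions. Cambridge University Press, 2014.
\bibitem{RS} P. Raghavendra, D. Steurer. Graph expansion and the unique games conjecture. STOC 2010.
\bibitem{RST} P. Raghavendra, D. Steurer, M. Tulsiani. Reductions between expansion problems. CCC 2012.
\bibitem{Sra} S. Sra. Positive definite matrices and the S-divergence. Proc. AMS, 2016.
\bibitem{Wit} H. Witsenhausen. On sequences of pairs of dependent random variables. SIAM J. Appl. Math., 1975.
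\end{thebibliography}

\appendix
\section{Preliminaries}

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $Y^{-1}X$. Then $D(X,Y)=\sum_l\phi(\lambda_l)$ and $S(X,Y)=\sum_ls(\lambda_l)$, where $\phi(\lambda)=\lambda-1-\ln\lambda$ and $s(\lambda)=\ln\frac{1+\lambda}{2\sqrt\lambda}$. For $c>1$ define
\[
\ell_c(X,Y)=\sum_l\ln^+(\lambda_l/c),\qquad\text{where }\ln^+=\max(0,\ln).
\]
Thus $\ld X-\ld H_B(X)=\ell_\tau(X,B)$. The quantities $D$, $S$, $\ell_c$ and $\|Y\|_B$ do not change when one congruence is applied to all the matrices involved. If $A\succeq cB$ with $c>0$, then $\|Y\|_A\le\|Y\|_B/c$.

The next fact follows by expanding the definition of $D$.

\begin{fact}\label{f:breg}
We have $D(X,Q)=D(X,A)+D(A,Q)-\tr\big((A^{-1}-Q^{-1})(X-A)\big)$. If matrices $Y_j$ have weights $w_j\ge0$, total weight $w$ and weighted mean $\nu$, then
\[
\sum_jw_jD(Y_j,Q)=w\ld\nu-\sum_jw_j\ld Y_j+wD(\nu,Q).
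\]
\end{fact}

\begin{fact}\label{f:S}
The function $\sqrt S$ is a metric. Moreover $S(X^{-1},Y^{-1})=S(X,Y)\le D(X,Y)/2$, and $S(X+Z,Y+Z)\le S(X,Y)$ for $Z\succeq0$.
\end{fact}
\begin{proof}
The first claim is Sra's theorem~\cite{Sra}. Inversion invariance follows from $s(\lambda)=s(1/\lambda)$. By Fact~\ref{f:breg}, $2S(X,Y)=\min_Q(D(X,Q)+D(Y,Q))\le D(X,Y)$. Finally,
\begin{equation}\label{eq:t}
S(X,Y)=-\tfrac12\sum_l\ln(1-t_l^2),
\end{equation}
where the $t_l$ are the singular values of $(X+Y)^{-1/2}(X-Y)(X+Y)^{-1/2}$. Adding $Z$ to $X$ and $Y$ multiplies this matrix on both sides by contractions, so no singular value increases.\qed
\end{proof}

\begin{fact}\label{f:ell}
We have $\ell_{cc'}(X,Z)\le\ell_c(X,Y)+\ell_{c'}(Y,Z)$. Also $\ell_4\le2S$ and $\ell_c\le D/(c-1)$.
\end{fact}
\begin{proof}
By eigenvalue interlacing, $\ell_c(X,Y)$ is the maximum of $\ld(V^TXV)-\ld(cV^TYV)$ over matrices $V$ of full column rank, where the empty matrix gives $0$. This implies the first claim. The others hold for each eigenvalue: $s(\lambda)\ge\frac12\ln(\lambda/4)$, and $d\phi/d\ln\lambda\ge c-1$ for $\lambda\ge c$.\qed
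\end{proof}

\begin{fact}\label{f:crude}
Line (1) can be implemented in polynomial time with $\Phi\le\alpha\OPT$, for an absolute constant $\alpha$.
\end{fact}
\begin{proof}
In each optimal cluster $C_i$, with mean $\mu_i$, take the point closest to $\mu_i$ in $\sqrt S$. These $k$ points have $S$-cost at most $4\sum_i\sum_{j\in C_i}S(X_j,\mu_i)\le2\OPT$. Now apply a constant-factor algorithm for metric $k$-means~\cite{GT}.\qed
\end{proof}

\begin{lemma}\label{lem:lip}
$\|H_B(X)-H_B(Y)\|_B^2\le\kappa\, S(X,Y)$, where $\kappa=8(1+\tau)^4=O(\eta^{-4})$.
\end{lemma}
\begin{proof}
We may assume $B=I$. Put $P=(I+X)^{-1}$ and $P'=(I+Y)^{-1}$. The two heads are $f(P)$ and $f(P')$ for $f(p)=\min(1/p-1,\tau)$, and $f$ is $(1+\tau)^2$-Lipschitz. If $(p_a,u_a)$ and $(p'_b,v_b)$ are orthonormal eigenpairs of $P$ and $P'$, then
\[
\|f(P)-f(P')\|_F^2=\sum_{a,b}\big(f(p_a)-f(p'_b)\big)^2\langle u_a,v_b\rangle^2\le(1+\tau)^4\|P-P'\|_F^2 .
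\]
By Fact~\ref{f:S}, equation~\eqref{eq:t} and $P+P'\preceq2I$,
\[
S(X,Y)\ge S(P,P')\ge\tfrac12\|P-P'\|_{P+P'}^2\ge\tfrac18\|P-P'\|_F^2 .
\]
The lemma follows.\qed
\end{proof}

\section{Algorithm for the List of Sketches}\label{sec:list}

We first bound the value of a sketch on a fixed cluster in terms of three errors. We then show that sampling makes these errors small, and finally that the set $M$ supplies the samples.

\subsection{The Value of a Sketch}

Fix a nonempty cluster $C$ with mean $\mu$ and average cost
\[
\Delta=\frac1{|C|}\sum_{j\in C}D(X_j,\mu)=\ld\mu-\frac1{|C|}\sum_{j\in C}\ld X_j .
\]
For a sketch $(B,A,N)$, let $\bar H$ be the average head in $C$, and let $\nu=(\bar H+\gamma B)/(1+\gamma)$. The three errors are the nonnegative quantities
\begin{gather*}
e_1=\frac1{|C|}\sum_{j\in C}\ell_\tau(X_j,B),\qquad e_3=\eta^{-5}\|\nu-A\|_B^2,\\
e_2=(1+\gamma)\ld\frac{\mu+\gamma B}{1+\gamma}-\ld\mu-\gamma\ld B .
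\end{gather*}

\begin{lemma}\label{lem:value}
If $A\succeq\gamma B/2$ and $|C|\le N\le(1+\eta)|C|$, then
\[
\Gamma_\sigma(\mathbf 1_C)\le(1+\eta)^2|C|\Delta+O\big(|C|(e_1+e_2+e_3)\big).
\]
\end{lemma}
\begin{proof}
Let $w=(1+\gamma)|C|$, so that $w\le W\le(1+\eta)w$. Let $T=\frac1w\sum_{j\in C}T_j$, so that $\nu+T=(\mu+\gamma B)/(1+\gamma)$. Define
\[
c_0=\sum_{j\in C}\big(D(H_j,\nu)+\gamma D(B,\nu)\big)\ge0,\qquad g_0=\ld(\nu+T)-\ld\nu\ge0 .
\]
By Fact~\ref{f:breg},
\begin{equation}\label{eq:split}
c_0+wg_0=w\ld(\nu+T)-\sum_{j\in C}\ld H_j-\gamma|C|\ld B=|C|(\Delta+e_1+e_2).
\end{equation}
We now bound the three terms of $\Gamma_\sigma(\mathbf 1_C)$. Both $A$ and $\nu$ dominate $\gamma B/2$. In particular, $\|\nu-A\|_A^2/\eta\le4e_3$.
\begin{enumerate}
\item The first term equals $c_0+wD(\nu,A)$ by Fact~\ref{f:breg}. Moreover,
\[
D(\nu,A)\le D(\nu,A)+D(A,\nu)=\|A^{-1/2}(\nu-A)\nu^{-1/2}\|_F^2\le\frac4{\gamma^2}\|\nu-A\|_B^2\le4e_3 .
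\]
\item The second term is $Wg(C)$. Apply a congruence so that $\nu=I$, and let $f(Y)=\ld(I+T^{1/2}YT^{1/2})$. Then $g(C)\le f(A^{-1})$ and $f(I)=g_0$. The function $f$ is concave. Its gradient at $I$ is $T(I+T)^{-1}$, whose squared Frobenius norm is at most $g_0$ because $(t/(1+t))^2\le\ln(1+t)$ for $t\ge0$. Since $\|A^{-1}-I\|_F=\|\nu-A\|_A$,
\[
g(C)\le g_0+\sqrt{g_0}\,\|\nu-A\|_A\le(1+\eta)g_0+4e_3 .
\]
\item The third term is at most $4we_3$, since $E(\mathbf 1_C)=w(\nu-A)$.
\end{enumerate}
The sum is at most $(1+\eta)^2(c_0+wg_0)+O(we_3)$. Now use~\eqref{eq:split}.\qed
\end{proof}

\subsection{Sampling with Proxies}

Suppose that every point $X$ of $C$ has a fixed \emph{proxy} $\tilde X$ with $S(X,\tilde X)\le\rho$. Let $Y_1,Y_2,\dots$ be independent uniform points of $C$.

\begin{lemma}\label{lem:sample}
There is an integer $1\le m\le1/\eta$, depending only on $C$ and $\eta$, such that
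\[
B=\frac1m\sum_{s=1}^m\tilde Y_s\quad\text{and}\quad A=\frac1{1+\gamma}\Big(\frac1r\sum_{s=m+1}^{m+r}H_B(\tilde Y_s)+\gamma B\Big)
\]
satisfy $\E[e_1+e_2+e_3]=O(\eta\Delta+\eta^{-9}\rho)$.
\end{lemma}
\begin{proof}
Let $B_m=\frac1m\sum_{s\le m}Y_s$ and $L_m=\E\ld B_m$. By exchangeability, $\E[B_m\mid B_{m+1}]=B_{m+1}$. Hence
\[
\E D(B_m,B_{m+1})=L_{m+1}-L_m,\qquad\E D(B_m,\mu)=\ld\mu-L_m .
\]
So $L_m$ is nondecreasing, starts at $\ld\mu-\Delta$, and never exceeds $\ld\mu$. We can therefore fix $m\le1/\eta$ with
\begin{equation}\label{eq:m}
\E D(B_m,B_{m+1})\le\eta\Delta,\qquad\E D(B_m,\mu)\le\Delta .
\end{equation}
Replace the summands of $B_m$ by their proxies one at a time. By Fact~\ref{f:S}, each step moves the mean by at most $\sqrt\rho$ in the metric $\sqrt S$. Thus $S(B,B_m)\le\rho/\eta^2$.

\smallskip\noindent\textbf{The error $e_1$.} Each eigenvalue $\lambda$ of $B_m^{-1}Y_{m+1}$ corresponds to the eigenvalue $\frac{m+1}{m+\lambda}$ of $B_{m+1}^{-1}B_m$. Since $\phi\ge0$ and $\phi(t)\ge-\ln t-1$,
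\[
\phi\Big(\frac{m+1}{m+\lambda}\Big)\ge\ln^+\frac\lambda{e(m+1)}\ge\ln^+\frac{\lambda}{6/\eta}.
\]
So~\eqref{eq:m} gives $\E\,\ell_{6/\eta}(Y_{m+1},B_m)\le\eta\Delta$. The point $Y_{m+1}$ is independent of $B$, and $\tau=4\cdot6/\eta$. By Fact~\ref{f:ell},
\[
\E e_1=\E\,\ell_\tau(Y_{m+1},B)\le\eta\Delta+2\rho/\eta^2 .
\]

\noindent\textbf{The error $e_2$.} We have $e_2=\sum_l\psi(\lambda_l)$ over the eigenvalues of $\mu^{-1}B$, where $\psi(\lambda)=(1+\gamma)\ln\frac{1+\gamma\lambda}{1+\gamma}-\gamma\ln\lambda$. Both $\psi$ and $s$ vanish at $1$, and
\[
\frac{d\psi}{d\ln\lambda}=\frac{\gamma(\lambda-1)}{1+\gamma\lambda}\le1,\qquad\frac{ds}{d\ln\lambda}=\frac{\lambda-1}{2(\lambda+1)} .
\]
For $\lambda\le8/\eta$ the ratio of these derivatives lies in $[0,18\eta]$. Hence $e_2\le18\eta S(B,\mu)+\ell_{8/\eta}(B,\mu)$. By Facts~\ref{f:S} and~\ref{f:ell},
\[
S(B,\mu)\le2\rho/\eta^2+D(B_m,\mu),\qquad\ell_{8/\eta}(B,\mu)\le2\rho/\eta^2+\eta D(B_m,\mu).
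\]
With~\eqref{eq:m}, this gives $\E e_2=O(\eta\Delta+\rho/\eta^2)$.

\smallskip\noindent\textbf{The error $e_3$.} Condition on $B$. The heads $H_B(Y_s)$ with $s>m$ are independent and have mean $\bar H$. By Lemma~\ref{lem:lip}, each has variance at most $\E\|H_B(Y_s)-H_B(\mu)\|_B^2\le\kappa\Delta/2$. By the same lemma, each is within $\sqrt{\kappa\rho}$ of $H_B(\tilde Y_s)$. Therefore $\E\|\nu-A\|_B^2\le\kappa\Delta/r+2\kappa\rho$, and $\E e_3=O(\eta\Delta+\eta^{-9}\rho)$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:list}}

This step is the near/far argument of~\cite{GJK}, applied in the metric $\sqrt S$. Let $C_1,\dots,C_k$ be an optimal LogDet clustering with nonempty clusters, and let $\rho_i=\beta\Phi/|C_i|$. Call $j\in C_i$ \emph{near} if $S(X_j,F)\le\rho_i$, and \emph{far} otherwise. The proxy of a near point is its closest point of $F$. A far point is its own proxy.

Line (2) draws each far point of $C_i$ with probability at least $\beta/|C_i|$. Split its draws into $k$ blocks of length $b$, and generate each draw of block $i$ as follows. Toss a coin with heads probability $\beta$. On heads, take the next term of an infinite sequence of independent uniform points of $C_i$, and output it if it is far. In all other cases, output $j$ with probability proportional to
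\[
S(X_j,F)/\Phi-(\beta/|C_i|)\cdot\mathbf 1[j\text{ is a far point of }C_i].
\]
This produces exactly the distribution of line (2). The proxy of every term taken lies in $M$, since it was either output or belongs to $F$.

The expected number of tosses needed for $r+1/\eta$ heads is at most $b/(10k)$. So with probability at least $9/10$, every block has that many heads. In that event, the list contains for every $i$ the sketch $\sigma_i$ that Lemma~\ref{lem:sample} builds from the $i$-th sequence, with $|C_i|\le N_i\le(1+\eta)|C_i|$.

These sketches are defined whether or not the event occurs. By Lemma~\ref{lem:sample}, the sum of $|C_i|(e_1+e_2+e_3)$ over all clusters has expectation
\[
O(\eta\,\OPT+\eta^{-9}k\beta\Phi)=O(\eta)\OPT .
\]
With probability at least $9/10$ the sum is at most ten times this bound. When both events occur, the solution $z_i=\mathbf 1_{C_i}$ is feasible, and by Lemma~\ref{lem:value} its value is at most $(1+O(\eta))\OPT$.\qed

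\section{Partition Algorithm}\label{sec:part}

A low threshold $\theta_i$ makes cluster $i$ available to more points, and it also enlarges the center for which those points pay. The following lemma shows that the two effects together cost only a factor of $k$.

\begin{lemma}\label{lem:theta}
Let $k\ge2$, and let $\theta$ be uniform in $\{\theta\in\mathbb R_{\ge0}^k:\sum_i\theta_i\le1\}$. For every probability vector $(z_1,\dots,z_k)$ and all measurable $f_i:[0,1]\to[0,\infty)$,
\[
\E\Big[\min_{i:\,\theta_i<z_i}f_i(\theta_i)\Big]\le k\sum_iz_i\int_0^{z_i}f_i(t)\,dt .
\]
\end{lemma}
\begin{proof}
Almost surely $\sum_i\theta_i<1$, so the minimum is over a nonempty set. Take $k$ disjoint bins, where bin $i$ is a copy of $[0,z_i)$. Throw $k$ balls independently and uniformly into their union. Let $\theta'_i$ be the position of the leftmost ball in bin $i$, or $z_i$ if the bin is empty. Whenever $0\le c_i\le z_i$ for all $i$,
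\[
\Pr[\forall i:\theta'_i\ge c_i]=\Big(1-\sum_ic_i\Big)^k=\Pr[\forall i:\theta_i\ge c_i].
\]
So $\theta'$ has the same law as $(\min(\theta_i,z_i))_i$.

Fix $y\ge0$. Let $U_i=\{t\in[0,z_i):f_i(t)>y\}$ have measure $u_i$, and put $v_i=z_i-u_i$ and $u=\sum_iu_i$. Call a ball \emph{marked} if it lands in some $U_i$. The minimum can exceed $y$ only if every occupied bin contains a marked ball. Let $\pi$ be the probability of the latter event. We show that $\pi\le k\sum_iz_iu_i$. Integrating over $y$ then proves the lemma.

If $u=0$, then $\pi=0$. If $u=1$, then the right side is $k\sum_iz_i^2\ge1$. So assume $0<u<1$, and put
\[
p=\sum_i\frac{v_i}{1-u}\cdot\frac{u_i}u\in[0,1].
\]
Condition on the set of marked balls, and suppose that it has size $h<k$. By Jensen's inequality, the first unmarked ball has no marked ball in its bin with probability
\[
\sum_i\frac{v_i}{1-u}\Big(1-\frac{u_i}u\Big)^h\ge(1-p)^h .
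\]
Write $a=1-up$ and $c=u-up$, so that $a-c=1-u$. Then
\begin{align*}
1-\pi&\ge\sum_{h<k}\binom khu^h(1-u)^{k-h}(1-p)^h=a^k-c^k=(1-u)\sum_{l=0}^{k-1}a^{k-1-l}c^l\\
&\ge(1-u)\Big(a+\frac c{k-1}\Big)^{k-1},\qquad\text{since }\tbinom{k-1}l\le(k-1)^l\\
&\ge(1-u)(1+u-kup),\qquad\quad\ \ \text{by Bernoulli's inequality}\\
&=1-u^2-k\sum_iu_iv_i .
\end{align*}
Since $u^2\le k\sum_iu_i^2$, we get $\pi\le k\sum_iu_i(u_i+v_i)=k\sum_iz_iu_i$.\qed
\end{proof}

\begin{lemma}\label{lem:sound}
Let $\sigma=(B,A,N)$ be a sketch, and let $z\in[0,1]^n$ satisfy $\sum_jz_j\le N$. Put $R_t=\{j:z_j>t\}$ and $Q_t=Q_\sigma(R_t)$. Then
\[
\int_0^1\Big(\sum_jz_jD(H_j,Q_t)+\sum_{j\in R_t}\tr(Q_t^{-1}T_j)\Big)dt\le(1+\eta)\Gamma_\sigma(z).
\]
\end{lemma}
\begin{proof}
Fix $t$ and drop it from the notation. Let $\Gamma^{(1)}$ be the first term of $\Gamma_\sigma(z)$. Add $\gamma\sum_jz_jD(B,Q)\ge0$ to the integrand and apply Fact~\ref{f:breg}. Since $(1+\gamma)\sum_jz_j\le W$, the integrand is at most
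\[
\Gamma^{(1)}+WD(A,Q)+W\tr\big(Q^{-1}(Q-A)\big)-\tr\big((A^{-1}-Q^{-1})E(z)\big).
\]
The two middle terms add up to $Wg(R)$. Every eigenvalue $p$ of $Q^{-1}A$ lies in $(0,1]$ and so satisfies $(1-p)^2\le-\ln p$. By Cauchy--Schwarz, the absolute value of the last term is at most
\[
\sqrt{g(R)}\,\|E(z)\|_A\le\eta Wg(R)+\frac{\|E(z)\|_A^2}{\eta W}.
\]
Integrating over $t$ proves the lemma.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:part}]
Adding $j$ to $R$ increases $g$ by $\ld(I+T_j^{1/2}Q_\sigma(R)^{-1}T_j^{1/2})$, which is nonincreasing in $R$. So $g$ is submodular, and $g(\emptyset)=0$. The integral in $\Gamma_\sigma$ is the Lov\'asz extension of $g$. It is convex, and its value and a subgradient can be computed by sorting $z$~\cite{Lov}. The other two terms are linear and convex quadratic. Hence (CP) is convex.

Let $H_{ij}$, $T_{ij}$ and $Q_{i,t}$ be the heads, tails and centers for $\sigma_i$ and $z_i$. Since $\det X_j\ge\det H_{ij}$, every $Q\succ0$ satisfies
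\[
D(X_j,Q)\le D(H_{ij},Q)+\tr(Q^{-1}T_{ij}).
\]
Assign $j$ to the index $i$ that minimises $D(H_{ij},Q_{i,\theta_i})$ among those with $\theta_i<z_{ij}$. This assignment costs at most
\[
\sum_j\min_{i:\,\theta_i<z_{ij}}D(H_{ij},Q_{i,\theta_i})+\sum_i\sum_{j:\,z_{ij}>\theta_i}\tr(Q_{i,\theta_i}^{-1}T_{ij}).
\]
Apply Lemma~\ref{lem:theta} to each term of the first sum. For the second sum, note that $\theta_i$ has density $k(1-t)^{k-1}\le k$. The expected cost is thus at most $k$ times the sum over $i$ of the integrals in Lemma~\ref{lem:sound}.\qed
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

The parameters in this section are unrelated to those of the algorithm. Given vectors $y_1,\dots,y_n\in\mathbb Z_{\ge0}^d$ with polynomially bounded entries, let $\Lambda=n^{nd}$ and $X_j=\mathrm{diag}(\Lambda^{y_{j1}},\dots,\Lambda^{y_{jd}})$. These matrices have polynomial bit length. Define
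\[
\Theta(\C)=\sum_i\sum_{j\in C_i}\sum_{l=1}^d\Big(\max_{j'\in C_i}y_{j'l}-y_{jl}\Big).
\]
The mean of at most $n$ positive numbers is within a factor $n$ of their maximum. So Fact~\ref{f:breg} gives
\begin{equation}\label{eq:trop}
\Theta(\C)-1\le\Psi(\C)/\ln\Lambda\le\Theta(\C).
\end{equation}

\subsection{Hardness under SSEH}

\begin{lemma}\label{lem:hyper}
Assume SSEH, and fix $k\ge2$ and a rational $0<\xi<1$. Given a hypergraph on $n$ vertices whose edges have size at most $\xi n$, it is $\mathsf{NP}$-hard to distinguish the following cases.
\begin{description}
\item[Yes:] The vertices can be split into $k$ parts of size at most $(1/k+\xi)n$ so that at most a $\xi$ fraction of the edges meet more than one part.
\item[No:] Every set of at least $\xi n$ vertices meets at least a $1-\xi$ fraction of the edges.
\end{description}
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:hard}(a)]
Let $d$ be the number of edges, and let $y_j\in\{0,1\}^d$ be the incidence vector of vertex $j$. Then
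\[
\Theta(\C)=\sum_i|C_i|\cdot\#\{\text{edges meeting }C_i\}-\sum_{\text{edges }e}|e| .
\]
In the Yes case some clustering has $\Theta\le(1/k+2\xi)nd$. In the No case the clusters of size at least $\xi n$ contain at least $(1-k\xi)n$ points, so every clustering has $\Theta\ge((1-k\xi)(1-\xi)-\xi)nd$. The ratio tends to $k$ as $\xi\to0$. Now use~\eqref{eq:trop}.\qed
\end{proof}

For Lemma~\ref{lem:hyper} we need a standard consequence of hypercontractivity. For a $\{0,1\}$-valued function $f$ on a finite product space, let $I_i(f)$ be the probability, over all coordinates other than $i$, that $f$ is not constant in coordinate $i$.

\begin{lemma}\label{lem:cov}
For all $p_0,K,\chi>0$ there is a $\zeta>0$ with the following property. Suppose that all atoms of each factor have probability at least $p_0$, that $\sum_iI_i(f)$ and $\sum_iI_i(h)$ are at most $K$, and that $I_i(f)I_i(h)\le\zeta$ for all $i$. Then $\mathrm{Cov}(f,h)\le\chi$.
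\end{lemma}
\begin{proof}
Let $f=\sum_Uf_U$ be the Efron--Stein decomposition, and let $f_i=f-\E_if=\sum_{U\ni i}f_U$. We have $|f_i|\le1$, and $f_i$ vanishes outside an event of probability $I_i(f)$. So $\sum_U|U|\,\|f_U\|_2^2\le K$, and likewise for $h$. Hence the sets with $|U|>q$ contribute at most $K/q$ to the covariance.

Hypercontractivity~\cite[Chapter~10]{OD} gives $\|\psi^{\le q}\|_2\le c\|\psi\|_{4/3}$ for every function $\psi$, where $c=c(p_0,q)$ and $\psi^{\le q}$ is the part of degree at most $q$. So the sets with $1\le|U|\le q$ contribute at most
\[
\sum_i\|f_i^{\le q}\|_2\|h_i^{\le q}\|_2\le c^2\sum_i\big(I_i(f)I_i(h)\big)^{3/4}\le c^2\zeta^{1/4}K .
\]
Choose $q$ large and then $\zeta$ small.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:hyper}]
Choose constants in the following order:
\begin{itemize}
\item an integer $t$ with $(1-\xi/2)^t\le\xi/4$, and $\beta=\xi^3/(16t)$;
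\item a sufficiently large $L=L(k,\xi)\ge1$, and $L'=L/\beta+1$;
\item a positive rational $\omega\le\xi/(6tL')$, and $K=8t/(\beta\omega\xi)$;
\item a sufficiently small $\eta\le\xi/(4tL')$, the corresponding $\delta$ from SSEH, and $R=\lceil L/(\beta\delta)\rceil$.
\end{itemize}
Note that $1\le R\delta\le L'$. Take an SSEH instance with vertex set $V$, which we may assume is large, and let $G$ be its random walk operator. Expectations and inner products over $V$ use the uniform measure.

\smallskip\noindent\textbf{Construction.} For $b\in V^R$ and $x\in\{0,1\}^R$, let $b|x$ be the multiset $\{b_i:x_i=1\}$. These multisets are the vertices. Their measure is the law of $b|x$ when $b$ is uniform and $x$ has independent bits of mean $\beta$. A random edge is generated as follows.
\begin{enumerate}
\item Draw $a\in V^R$ uniformly.
\item Independently for $j=1,\dots,t$, obtain $c^j$ by moving each entry of $a$ to a random neighbour. Then obtain $b^j$ by replacing each entry of $c^j$, with probability $\omega$, by a uniform vertex.
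\item Draw $x$ as above. Draw $Z\subseteq[R]$ by including each index independently with probability $\omega$.
\item Output $\{b^j|x':j\in[t],\ x'\text{ agrees with }x\text{ outside }Z\}$.
\end{enumerate}
All probabilities have a common denominator of polynomial magnitude. So copying vertices and edges gives an unweighted hypergraph, in which an edge contains all copies of its vertices. An edge consists of at most $t2^R$ multisets. The empty multiset has measure at most $e^{-L}$, and any other has measure at most $R/|V|$. Hence every edge has measure at most $\xi$.

\smallskip\noindent\textbf{Yes case.} Let $V_0$ have measure $\delta$ and expansion at most $\eta$. Label a multiset by the number of its elements in $V_0$, modulo $k$. This number is binomial with parameters $R$ and $\beta\delta\le1/2$. Its nontrivial Fourier coefficients modulo $k$ have modulus at most $\exp(-L(1-\cos\frac{2\pi}k)/2)$. So for large $L$, every label has measure at most $1/k+\xi$.

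An edge has a single label if $\mathbf 1_{V_0}(b^j_i)=\mathbf 1_{V_0}(a_i)$ for all $i,j$, and no $i\in Z$ has $a_i\in V_0$. This fails with probability at most $R\delta(2t\eta+2t\omega+\omega)\le\xi$.

\smallskip\noindent\textbf{No case.} Let $\mathcal F$ be a set of multisets of measure at least $\xi$. For $y\in\{0,1,*\}^R$, let $m_b(y)=1$ if no $x'$ obtained by filling in the stars of $y$ has $b|x'\in\mathcal F$, and let $m_b(y)=0$ otherwise. Generate $y$ from $x$ by starring each coordinate with probability $s$. An edge misses $\mathcal F$ with probability $\E\prod_jm_{b^j}(y)$ at $s=\omega$. This quantity is nonincreasing in $s$, so it suffices to bound it by $\xi$ for one $s\le\omega$. Note that each $b^j$ is uniform.

\smallskip\emph{Step 1: means.} Let $w_i=b_i$ if $x_i=1$, and $w_i=\bot$ otherwise. For any $\psi$ with $\E\psi(w_i)=0$,
\[
\mathrm{Var}\big(\E[\psi(w_i)\mid b_i]\big)=\beta^2\,\mathrm{Var}\,\psi(b_i)\le\beta\,\E\psi(w_i)^2 .
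\]
So the pair $(w_i,b_i)$ has maximal correlation at most $\sqrt\beta$. The same bound holds for $(w,b)$, since maximal correlation does not grow under independent products~\cite{Wit}. As $b|x$ is a function of $w$, the variance of $\Pr_x[b|x\in\mathcal F]$ over $b$ is at most $\beta$. By Chebyshev's inequality, except with probability $4t\beta/\xi^2=\xi/4$,
\begin{equation}\label{eq:s1}
\E_y\,m_{b^j}(y)\le1-\xi/2\quad\text{for all }j .
\end{equation}

\emph{Step 2: total influence.} We choose $s$ by averaging, as in~\cite{DS}. With the other coordinates fixed, the value of $m_b$ at $y_i=*$ is the smaller of its values at $y_i=0$ and $y_i=1$. Each bit value has probability at least $\beta$, so
\[
-\frac d{ds}\E_{b,y}\,m_b(y)\ge\beta\,\E_b\sum_iI_i(m_b).
\]
Fix $s\in[\omega/2,\omega]$ at which the left side is at most $2/\omega$. By Markov's inequality, except with probability $\xi/4$,
\begin{equation}\label{eq:s2}
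\sum_iI_i(m_{b^j})\le K\quad\text{for all }j .
\end{equation}

\emph{Step 3: no common influential coordinate.} This step adapts the decoding argument of~\cite{RS}. Let $M=\lceil K/\omega\rceil$. We claim that all $h,h':V\to[0,1]$ of mean at most $M\delta$ satisfy
\begin{equation}\label{eq:sse}
\langle h,Gh'\rangle\le9M^2\eta\delta .
\end{equation}
By bilinearity it suffices to check this for indicators of sets. Cover each of the two sets by $3M$ pieces of measure at most $\delta/2$. Any two pieces lie in a set $V'$ of measure $\delta$, and $\langle\mathbf 1_{V'},G\mathbf 1_{V'}\rangle\le\eta\delta$. This proves~\eqref{eq:sse}.

Let $J_i(b)=I_i(m_b)$ if $\sum_{i'}I_{i'}(m_b)\le K$, and $J_i(b)=0$ otherwise. Permuting the entries of $b$ permutes the values $J_i(b)$ in the same way. Let $h_j(v)$ be the expectation of $J_1(b^j)$ given $c^j=(v,c^j_2,\dots,c^j_R)$.

To bound the mean of $h_j$, let $v$ be uniform, and condition on the set $Y\subseteq\{2,\dots,R\}$ of positions that are replaced when $b^j$ is formed. The entries in positions $Y\cup\{1\}$ are then independent and uniform. By symmetry, $J_1(b^j)$ has conditional mean at most $K/(|Y|+1)$. Since $\E[1/(|Y|+1)]\le1/(\omega R)$, the function $h_j$ has mean at most $K/(\omega R)\le M\delta$, whatever $c^j_2,\dots,c^j_R$ are.

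The first coordinates of the tuples are independent of the other coordinates. So for $j\ne j'$, symmetry and~\eqref{eq:sse}, applied to $h_j$ and $Gh_{j'}$, give
\[
\E\sum_iJ_i(b^j)J_i(b^{j'})=R\cdot\E\langle Gh_j,Gh_{j'}\rangle\le9M^2L'\eta .
\]
Let $\zeta$ be given by Lemma~\ref{lem:cov} for the parameters $\min(\beta,\omega)/2$, $tK$ and $\xi/(8t)$. None of $\zeta,M,L',t$ depends on $\eta$. So if $\eta$ is small enough then, except with probability $\xi/8$,
\begin{equation}\label{eq:s3}
\sum_{j\ne j'}\sum_iJ_i(b^j)J_i(b^{j'})\le\zeta .
\end{equation}

\emph{Step 4: conclusion.} Suppose that \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} hold. The influence of a coordinate on a product is at most the sum of its influences on the factors. So for each $j$, Lemma~\ref{lem:cov} applies to $\prod_{j'<j}m_{b^{j'}}$ and $m_{b^j}$. Therefore
\[
\E_y\prod_jm_{b^j}(y)\le(1-\xi/2)^t+t\cdot\frac\xi{8t}\le\frac{3\xi}8 .
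\]
The three exceptional events have total probability at most $5\xi/8$. Hence a random edge misses $\mathcal F$ with probability at most $\xi$.\qed
\end{proof}

\subsection{Hardness without SSEH}

\begin{proof}[of Theorem~\ref{thm:hard}(b)]
For $k\ge4$ and every $\veps>0$, minimum vertex cover in $k$-uniform $k$-partite hypergraphs with a given partition is $\mathsf{NP}$-hard to approximate within $k/2-1+1/(2k)-\veps$~\cite{GSS}. Take such a hypergraph with parts $V_1,\dots,V_k$, with $q$ vertices and $h\ge1$ edges. Let $c^*$ be the size of a minimum cover.

Use one coordinate for each vertex, and $k$ further private coordinates. Each edge gives one point, its incidence vector. For each $i\in[k]$, add $M$ copies of a \emph{terminal} vector. It equals $1$ on the vertices outside $V_i$, equals $q+1$ on the $i$-th private coordinate, and is $0$ elsewhere.

Some optimal clustering keeps equal points together, because points can be reassigned to their cheapest centers. If two different terminals share a cluster, then $\Theta\ge M(q+1)>Mc^*$. Otherwise, let $C_i$ be the cluster of terminal $i$, and let $K_i$ be the set of vertices of $V_i$ that lie in an edge assigned to $C_i$. The terminals contribute exactly $M\sum_i|K_i|$ to $\Theta$, and the edges contribute at most $h(2q+1)$.

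The set $\bigcup_iK_i$ is a vertex cover. Conversely, given a minimum cover, we can assign each edge to a part in which it is covered, and then $\sum_i|K_i|\le c^*$. By~\eqref{eq:trop},
\[
Mc^*-1\le\OPT/\ln\Lambda\le Mc^*+h(2q+1).
\]
With $M=(h(2q+1))^2$, the reduction preserves the gap up to a factor $1+o(1)$.\qed
\end{proof}

\end{document}
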